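\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbf N}
\newcommand{\Hp}{\mathcal H^p}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Rz}{\widetilde R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hardy spaces $\mathcal H^p$ for the Dunkl harmonic oscillator]
{Hardy spaces $\mathcal H^p$ for the Dunkl harmonic oscillator and the range of the Riesz transform characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B30, 42B20, 42B25, 31B05, 35K08}
\keywords{Dunkl operators, Hardy spaces, Riesz transforms, harmonic gradients.}

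\begin{abstract}
Let $L=-\Delta_k+|x|^2$ be the Dunkl harmonic oscillator on $\RR^N$, and let $\Hp$ be the Hardy space defined by the maximal function of $e^{-tL}$. We decompose $\Hp$ into local atoms for every $0<p\le1$. We prove that the Riesz transforms of order at most $m$ associated with $L$ characterize $\Hp$ precisely when the classical ones characterize $H^p(\RR^N)$. The range of $p$ therefore depends neither on the root system nor on the multiplicity. For first order transforms and $N\ge2$ we show that it extends strictly below the Stein--Weiss exponent $(N-1)/N$.
\end{abstract}

\maketitle

\section{Introduction}

Stein and Weiss \cite{SW} introduced the spaces $H^p(\RR^N)$ by means of harmonic gradients in the upper half-space. Fefferman and Stein \cite{FS} described them by maximal functions and Riesz transforms, and Coifman \cite{Co} and Latter \cite{La} by atoms. The maximal and atomic descriptions hold for all $0<p\le1$. The description by first order Riesz transforms rests on the subharmonicity of powers of a harmonic gradient, and is known for $p>(N-1)/N$. For smaller $p$ one uses transforms of higher order \cite{CZ}. Examples of Wolff \cite{W} and of Aleksandrov and Kargaev \cite{AK} show that some restriction on $p$ is needed when $N\ge2$.

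For the Dunkl Laplacian $\Delta_k$, the theory of $H^1$ was built in \cite{ADH,DH}. Hejna \cite{H1} characterized the space $\mathcal H^1$ of the Dunkl harmonic oscillator by local atoms and by Riesz transforms. Both results have been extended to reverse H\"older potentials \cite{H2,H3}, still for $p=1$. For $p<1$, Dziuba\'nski and Hejna-\L y\.zwa \cite{DHL1,DHL2} recently obtained atomic decompositions of the square function Hardy space of $\Delta_k$. Conjugate functions for $\Delta_k$ in dimension one were treated in \cite{LL} for $p>(\NN-1)/\NN$, where $\NN$ is the homogeneous dimension. For $k=0$, the atomic decomposition for the oscillator is due to Dziuba\'nski \cite{Dz}.

This paper deals with $L=-\Delta_k+|x|^2$ and its semigroup $K_t=e^{-tL}$ in the whole range $0<p\le1$.

\begin{definition}
A tempered distribution $f$ belongs to $\Hp$ if $f^*=\sup_{t>0}|K_tf|$ belongs to $L^p(dw)$, where $dw$ is the Dunkl measure. We set $\|f\|_{\Hp}=\|f^*\|_{L^p(dw)}$.
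\end{definition}

We extend the atomic decomposition of \cite{H1} to all $p$ (Theorem \ref{T1}). Our main result, Theorem \ref{T2}, says that the Riesz transform characterization of $\Hp$ holds for exactly the same $p$ as in the Euclidean case. In particular, the homogeneous dimension plays no role, and for $N=1$ a single transform suffices for all $p>0$. Theorem \ref{T3} shows that the Euclidean range itself contains $(N-1)/N$ in its interior. To our knowledge this is new even for the ordinary Laplacian.

We use no subharmonicity for Dunkl operators. Away from the walls of the Weyl chambers, the Poisson integrals of the Riesz transforms solve a lower order perturbation of the classical Cauchy--Riemann system. The Euclidean inequality gives boundary regularity for such systems (Section \ref{S5}). The influence of the walls and of the potential is then removed by compactness and unique continuation.

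\section{Preliminaries and statements of the results}

Let $R\subset\RR^N$ be a reduced root system with $|\alpha|^2=2$ for $\alpha\in R$. Let $R^+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha$, and $k\ge0$ a $G$-invariant function on $R$. The commuting Dunkl operators \cite{Du} and the Dunkl Laplacian are
\begin{gather*}
T_jf=\partial_jf+\sum_{\alpha\in R^+}k(\alpha)\alpha_j\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle},\\
\Delta_kf=\sum_jT_j^2f=\Delta f+2\sum_{\alpha\in R^+}k(\alpha)\Big(\frac{\partial_\alpha f}{\langle\alpha,x\rangle}-\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}\Big).
\end{gather*}
Put $w(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)}$, $dw=w\,dx$ and $\NN=N+\sum_{\alpha\in R}k(\alpha)$. Then $w(B(x,r))\asymp r^N\prod_{\alpha\in R}(|\langle\alpha,x\rangle|+r)^{k(\alpha)}$, so
\begin{equation}\label{vol}
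(r'/r)^N\lesssim \frac{w(B(x,r'))}{w(B(x,r))}\lesssim(r'/r)^{\NN}\quad(r\le r'),\qquad w(B(x,r))\gtrsim r^{\NN}.
\end{equation}
We write $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$, $\mathcal O(B)=\bigcup_\sigma\sigma B$ and $\rho(x)=(1+|x|)^{-1}$. Note that $\rho(x)\le(1+d(x,y))\rho(y)$. Functions act on the Schwartz space $\Sch$ by $\langle f,\phi\rangle=\int f\phi\,dw$. The symbol $\|\cdot\|_p$ refers to $dw$, except in Sections \ref{S5} and \ref{S6}, where it refers to $dx$. For a function $u$ on $\RR^{N+1}_+$ and $S\subset\RR^{N+1}_+$, let
\[
u^\#(x)=\sup_{|y-x|<t}|u(y,t)|,\qquad u^\#_S=(u\mathbf 1_S)^\#.
\]

\subsection{Characterization by atomic decomposition}
Fix $0<p\le1$ and an integer $s\ge\lfloor\NN(1/p-1)\rfloor$.

\begin{definition}
An \emph{atom} is a function $a$ such that, for some ball $B=B(x_0,r)$ with $r\le\rho(x_0)$,
\begin{enumerate}[(A)]
\item $a=0$ outside $B$ and $\|a\|_\infty\le w(B)^{-1/p}$;
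\item if $r<\rho(x_0)$, then $\int aP\,dw=0$ for all polynomials $P$ of degree at most $s$.
\end{enumerate}
Let $\|f\|_{\rm at}$ be the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all representations $f=\sum\lambda_ja_j$ in $\Sch'$ with atoms $a_j$.
\end{definition}

\begin{theorem}\label{T1}
For every $0<p\le1$ and $f\in\Sch'$ we have $\|f\|_{\Hp}\asymp\|f\|_{\rm at}$.
\end{theorem}

\subsection{Characterization by Riesz transforms}
For a multi-index $\beta$ put
\[
\Rz^\beta=T^\beta L^{-|\beta|/2},\qquad \mathsf R^\beta=\partial^\beta(-\Delta)^{-|\beta|/2}.
\]
Both are the identity for $\beta=0$.

\begin{definition}
For $m\ge1$, the \emph{Euclidean range} $\mathcal P(N,m)$ is the set of $p\in(0,1]$ such that
\begin{equation}\label{eucl}
\|g\|_{H^p(\RR^N)}\le C\sum_{|\beta|\le m}\|\mathsf R^\beta g\|_{L^p(dx)}\qquad\text{for all }g\in H^p(\RR^N)\cap L^2(dx).
\end{equation}
\end{definition}

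The reverse of \eqref{eucl} always holds, so it suffices to check \eqref{eucl} on a dense subspace of $H^p(\RR^N)$. It is classical that $p\in\mathcal P(N,m)$ if $p>(N-1)/(N-1+m)$; see \cite{SW,CZ,FS} and \cite[Chapter III]{St}.

\begin{theorem}\label{T2}
Let $0<p\le1$ and $m\ge1$. For any $R$ and $k\ge0$ the following are equivalent.
\begin{enumerate}[\rm(A)]
\item $p\in\mathcal P(N,m)$.
\item A function $f\in L^2(dw)$ belongs to $\Hp$ if and only if $\Rz^\beta f\in L^p(dw)$ for $|\beta|\le m$, and
\[
\|f\|_{\Hp}\asymp\sum_{|\beta|\le m}\|\Rz^\beta f\|_p .
\]
\end{enumerate}
If they hold, then $\|f\|_{\Hp}\asymp\sup_{t>0}\sum_{|\beta|\le m}\|\Rz^\beta K_tf\|_p$ for all $f\in\Sch'$.
\end{theorem}

\begin{theorem}\label{T3}
For every $N\ge2$ there is $p_N<(N-1)/N$ such that
\[
(p_N,1]\subset\mathcal P(N,1)\subset\Big[\frac{N-1}{N+1},1\Big].
\]
\end{theorem}

It is sometimes said that first order transforms cease to characterize $H^p$ as soon as $p\le(N-1)/N$ (see e.g.\ the introduction of \cite{CCYY}). The first inclusion shows that this is not so. The second inclusion comes from the construction of \cite{W,AK}. We claim no novelty for it and prove it for completeness.

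\begin{corollary}
For any $R$ and $k\ge0$, statement {\rm(B)} holds
\begin{enumerate}[\rm(i)]
\item with $m=1$ and all $0<p\le1$, if $N=1$;
\item with $m=1$ and all $p_N<p\le1$, in particular for $p=(N-1)/N$, if $N\ge2$;
\item with any $0<p\le1$, if $m>(N-1)(1/p-1)$.
\end{enumerate}
It fails for $m=1$ and $p<(N-1)/(N+1)$.
\end{corollary}

Our $p_N$ is not explicit, and we do not determine $\inf\mathcal P(N,1)$ for $N\ge2$. By Theorem \ref{T2}, this remaining question concerns the ordinary Laplacian only.

\section{Heat and Poisson kernels for $L$}

The kernel $h_t$ of $e^{t\Delta_k}$ satisfies \cite[Theorem 4.1]{ADH}
\[
|\partial_x^\gamma\partial_y^{\gamma'}h_t(x,y)|\le Ct^{-(|\gamma|+|\gamma'|)/2}\,w(B(y,\sqrt t))^{-1}e^{-cd(x,y)^2/t}.
\]
By the Mehler formula (\cite{Ro}, see also \cite[Section 3]{H1}), the kernel of $K_t$ is
\[
k_t(x,y)=e^{-\frac12(\tanh t)(|x|^2+|y|^2)}h_{t_1}(x,y),\qquad t_1=\tfrac12\sinh2t.
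\]
We also need, for smooth $\phi$ and $r>0$,
\begin{equation}\label{Tloc}
r^{|\gamma|+1}|\partial^\gamma T_j\phi(x)|\lesssim\max_{|\gamma'|\le|\gamma|+1}\ \sup_{d(z,x)\le2r}r^{|\gamma'|}|\partial^{\gamma'}\phi(z)|.
\end{equation}
Indeed, if $|\langle\alpha,x\rangle|\le r$, write the difference quotient as $\int_0^1\partial_\alpha\phi(x-u\langle\alpha,x\rangle\alpha)\,du$. Otherwise use the Leibniz rule.

\begin{lemma}\label{Lheat}
For all $\beta,\gamma,\gamma'$ and $M$,
\[
|\partial_x^\gamma T_x^\beta\partial_y^{\gamma'}k_{t^2}(x,y)|\lesssim\frac{t^{-|\beta|-|\gamma|-|\gamma'|}}{w(B(y,t))}\Big(1+\frac{d(x,y)}t+\frac t{\rho(x)}+\frac t{\rho(y)}\Big)^{-M}.
\]
\end{lemma}

\begin{proof}
Let $\beta=0$. For $t\le1$ use the Leibniz rule and $\tanh t\asymp t_1\asymp t$. For $t\ge1$ the Gaussian factor and its derivatives are $O(e^{-c(|x|^2+|y|^2)})$. Moreover $d(x,y)\le|x|+|y|$, and by \eqref{vol} the exponential growth of $t_1$ provides every negative power of $t$. For $\beta\ne0$ apply \eqref{Tloc} with $r=\min(t,1)$.
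\end{proof}

The operator $L$ has an orthonormal basis of Schwartz eigenfunctions, with eigenvalues $2n+\NN$ \cite{Ro}. We have $[L,x_j\mp T_j]=\pm2(x_j\mp T_j)$ and $\sum_j(\|T_j\phi\|_2^2+\|x_j\phi\|_2^2)=\|L^{1/2}\phi\|_2^2$. Thus $x_j\mp T_j$ maps the eigenspace of $\mu$ into that of $\mu\pm2$ with norm $O(\sqrt\mu)$. Hence each $\Rz^\beta$ is bounded on $L^2(dw)$.

Lemma \ref{Lheat} and the formula $\phi=\Gamma(n)^{-1}\int_0^\infty t^{n-1}K_tL^n\phi\,dt$ show that the norms $\|L^n\phi\|_2$ define the topology of $\Sch$. So powers of $L$ preserve $\Sch$. The operators $K_t$ and $P_t=e^{-t\sqrt L}$ map $\Sch'$ into $\Sch$ and tend to the identity as $t\to0$. Put
\[
F_\beta(x,t)=F_\beta[f](x,t)=\Rz^\beta P_tf(x),\qquad U(x,t)=L^{-1/2}P_tf(x).
\]
For $f\in\Sch$ these functions are smooth up to $t=0$. They satisfy
\begin{gather}
(\partial_t^2+\Delta_k)F_0=|x|^2F_0,\qquad \partial_tF_{\beta+e_j}=-T_jF_\beta,\label{sys1}\\
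\begin{gathered}
(\partial_t^2+\Delta_k)U=|x|^2U,\qquad \partial_tU=-F_0,\qquad T_jU=F_{e_j},\\
\partial_tF_0=\sum_jT_jF_{e_j}-|x|^2U.
\end{gathered}\label{sys2}
\end{gather}

\begin{lemma}\label{Lpoisson}
Let $D=t+d(x,y)$. The kernel $\mathcal K(x,t;y)$ of $f\mapsto F_\beta$ satisfies, for all $\gamma,\gamma',M$,
\begin{equation}\label{ker}
|\partial_{x,t}^\gamma\partial_y^{\gamma'}\mathcal K(x,t;y)|\lesssim\frac{D^{-|\gamma|-|\gamma'|}}{w(B(y,D))}\Big(1+\frac D{\rho(y)}\Big)^{-M}.
\end{equation}
The kernels of $K_{t^2}$ and of $f\mapsto U/\rho$ satisfy \eqref{ker} with $\gamma=0$, and their $L^1(dw(y))$ norms are uniformly bounded.
\end{lemma}

\begin{proof}
By subordination,
\[
L^{-b/2}P_t=\int_0^\infty r^b\eta_b(t/r)K_{r^2}\frac{dr}r,\qquad \eta_0(u)=\pi^{-1/2}ue^{-u^2/4},\quad\eta_{b+1}(u)=\int_u^\infty\eta_b.
\]
All derivatives of $\eta_b$ have Gaussian decay. By Lemma \ref{Lheat}, the left side of \eqref{ker} is controlled by
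\[
\int_0^\infty\frac{r^{-|\gamma|-|\gamma'|}}{w(B(y,r))}\Big(1+\frac Dr+\frac r{\rho(y)}\Big)^{-M'}\frac{dr}r
\]
with $M'$ arbitrary. Split at $r=D$ and use \eqref{vol}. For $U/\rho$ the integrand has the extra factor $\frac r{\rho(x)}(1+\frac r{\rho(x)})^{-2}$, which is bounded and integrable against $dr/r$. The assertion for $K_{t^2}$ is immediate from Lemma \ref{Lheat}.
\end{proof}

\section{Maximal functions}

Let $\mathsf M$ be the uncentered Hardy--Littlewood operator for $dw$. Put $\theta=p/2$, $\kappa=\NN/\theta$ and $\mathsf M_\theta f=\sum_{\sigma}(\mathsf M|f|^\theta)^{1/\theta}\circ\sigma$. Then $\mathsf M_\theta$ is bounded on $L^p(dw)$. Since $u^\#\ge|u(y,t)|$ on $B(y,t)$, \eqref{vol} gives
\begin{equation}\label{peetre}
|u(y,t)|\lesssim\Big(1+\frac{r+d(y,z)}t\Big)^{\kappa}\inf_{B(z,r)}\mathsf M_\theta(u^\#).
\end{equation}
Fix an integer $n>\kappa/2$. The \emph{grand maximal function} $\mathcal Mf(x)$ is the supremum of $|\langle f,\phi\rangle|$ over all $r<\rho(x)$ and $\phi\in C_c^\infty(B(x,r))$ such that
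\[
|\partial^\gamma\phi|\le r^{-|\gamma|}w(B(x,r))^{-1}\qquad(|\gamma|\le2n).
\]
It is lower semicontinuous. Let $\Omega=\{(y,t):0<t<\rho(y)\}$.

\begin{lemma}\label{Lgrand}
For $f\in\Sch$ we have $\|\mathcal Mf\|_p\lesssim\|(P_tf)^\#_\Omega\|_p$ and $\|\mathcal Mf\|_p\lesssim\|f\|_{\Hp}$.
\end{lemma}

\begin{proof}
Let $\phi$ be admissible for $B=B(x,r)$. By \eqref{Tloc}, and since $r|y|\lesssim1$ on $\mathcal O(B)$, the function $L^n\phi$ is supported in $\mathcal O(B)$ and is $O(r^{-2n}w(B)^{-1})$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\zeta(t)=\chi(t/r)t^{2n-1}/(2n-1)!$ and $\psi(t)=\langle P_tf,\phi\rangle$. Integration by parts gives
\[
\psi(0)=\int_0^\infty\big(\psi^{(2n)}\zeta-\psi\zeta^{(2n)}\big)\,dt,\qquad\psi^{(2n)}(t)=\langle P_tf,L^n\phi\rangle.
\]
Hence, with $u=P_tf$,
\[
|\langle f,\phi\rangle|\lesssim\int_0^{r/2}(t/r)^{2n}\sup_{\mathcal O(B)}|u(\cdot,t)|\,\frac{dt}t\lesssim\mathsf M_\theta(u^\#_\Omega)(x).
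\]
Here we used \eqref{peetre} and $\rho>r/2$ on $\mathcal O(B)$. The same bound holds for $u=K_{t^2}f$: integrate by parts $n$ times in the variable $t^2$.

It remains to show that $\|(K_{t^2}f)^\#\|_p\lesssim\|f^*\|_p$, which we do as in \cite[Section 4]{H1}. Fix $\lambda>2\kappa$ and let
\[
f^{**}(x)=\sup_{y,t}(1+d(x,y)/t)^{-\lambda}|K_{t^2}f(y)|<\infty.
\]
Write $K_{t^2}=K_{t^2/2}K_{t^2/2}$ and use Lemma \ref{Lheat}. This gives
\[
f^{**}(x)\lesssim f^{**}(x)^{1-\theta}\sup_t\int\frac{f^*(z)^\theta\,dw(z)}{w(B(z,t))(1+d(x,z)/t)^{\lambda\theta}}\lesssim f^{**}(x)^{1-\theta}\,\mathsf M_\theta f^*(x)^\theta.
\]
Thus $(K_{t^2}f)^\#\lesssim f^{**}\lesssim\mathsf M_\theta f^*$.
\end{proof}

\begin{lemma}\label{Latom}
Let $a$ be an atom associated with $B=B(x_0,r)$. Let $u$ be either $t^{|\gamma|}\partial^\gamma F_\beta[a]$, or $\int\mathcal K(x,t;y)a(y)\,dw(y)$, where $\mathcal K$ satisfies \eqref{ker} with $\gamma=0$ and is uniformly bounded in $L^1(dw(y))$. Then $\|u^\#\|_p\lesssim1$, and
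\begin{equation}\label{tail}
\int_{d(x,x_0)>\Lambda r}(u^\#)^p\,dw\lesssim\Lambda^{-c}\quad(\Lambda\ge4),\qquad c=(s+1)p-\NN(1-p)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=d(x,x_0)\ge4r$. If $|x'-x|<t$ and $y\in B$, then $t+d(x',y)\ge\delta/2$. If $r<\rho(x_0)$, subtract from the kernel its Taylor polynomial in $y$ of degree $s$. If $r=\rho(x_0)$, take $M=s+1$ in \eqref{ker}. In both cases
\[
u^\#(x)\lesssim w(B)^{1-1/p}(r/\delta)^{s+1}w(B(x_0,\delta))^{-1},
\]
and \eqref{tail} follows from \eqref{vol}.

On $\mathcal O(4B)$ we use $u^\#\lesssim\|a\|_\infty$, which is valid for uniformly integrable kernels. By \eqref{ker} this covers $t^{|\gamma|}\partial^\gamma F_\beta$ for $\gamma\ne0$. For $u=F_\beta$ we use Cotlar's argument. Let $|x'-x|<t$, and write $a=a_1+a_2$, where $a_1$ is the restriction of $a$ to $\mathcal O(B(x,4t))$. By \eqref{ker} and $L^2$-boundedness, both $F_\beta[a_1](x',t)$ and the mean of $|\Rz^\beta a_1|$ over $B(x,t)$ are $O(\|a\|_\infty)$. By \eqref{ker}, the oscillation of $F_\beta[a_2]$ on $B(x,t)\times(0,t]$ is also $O(\|a\|_\infty)$. Hence $u^\#\lesssim\|a\|_\infty+\mathsf M(\Rz^\beta a)$, and H\"older's inequality finishes the proof.
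\end{proof}

Our kernels are Schwartz functions of $y$, so they can be applied termwise to atomic series. Hence there are constants $c_\gamma>0$ such that
\begin{equation}\label{Ndef}
\mathcal Nf:=(U/\rho)^\#+\sum_\gamma\sum_{|\beta|\le m}c_\gamma(t^{|\gamma|}\partial^\gamma F_\beta)^\#
\end{equation}
satisfies
\begin{equation}\label{upper}
\|f\|_{\Hp}+\|\mathcal Nf\|_p\lesssim\|f\|_{\rm at}.
\end{equation}

\section{Local estimates for perturbed Cauchy--Riemann systems}\label{S5}

In this section and the next, $X=(x,t)$ and $\Delta$ is the Laplacian in $X$. For a dyadic cube $Q$ of side $\ell=\ell_Q$, put
\[
W_Q^\circ=Q\times[\ell,2\ell),\qquad W_Q=2Q\times(\ell/2,4\ell),
\]
and let $X_Q$ be the center of $W_Q^\circ$. \emph{Throughout this section we assume that $p\in\mathcal P(N,m)$.}

\begin{lemma}\label{L51}
Let $V=(V_\beta)_{|\beta|\le m}$ be smooth and compactly supported in $\RR^N\times[0,\infty)$. Let $E$ be the vector formed by $t^2\Delta V_0$ and by
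\[
E_{\beta,j}=t(\partial_tV_{\beta+e_j}+\partial_jV_\beta),\qquad|\beta|<m.
\]
Put $[E]_Q=\max_{|\gamma|\le m}\sup_{W_Q}t^{|\gamma|}|\partial^\gamma E|$. Then
\[
\|V^\#\|_p^p\lesssim\|V(\cdot,0)\|_p^p+\sum_Q|Q|\,[E]_Q^p.
\]
\end{lemma}

\begin{proof}
Fix an integer $M>m+N/p+N$, and let $\omega_Q(X)=(1+|X-X_Q|/\ell)^{-1}$. Let $\{\varphi_Q\}$ be a partition of unity subordinate to $\{W_Q\}$ with $|\partial^\gamma\varphi_Q|\lesssim\ell^{-|\gamma|}$.

Choose a smooth function supported in the reflection of $W_Q$ in $\{t=0\}$, having the same moments up to order $M$ as $\varphi_Q\Delta V_0$, and with derivatives $O(\ell^{-2-|\gamma|}[E]_Q)$. Subtract it from $\varphi_Q\Delta V_0$, and let $u_Q$ be the Newtonian potential of the difference. Then in $\RR^{N+1}_+$
\[
\Delta u_Q=\varphi_Q\Delta V_0,\qquad|\partial^\gamma u_Q|\lesssim\ell^{-|\gamma|}[E]_Q\,\omega_Q^M\quad(|\gamma|\le m).
\]
We have $[E]_Q=O(\ell)$, and only cubes in a bounded set contribute. So $h=V_0-\sum u_Q$ is harmonic, continuous up to the boundary, and $O((1+|X|)^{-M})$. Thus $h$ is the Poisson integral of a function $g\in H^p\cap L^2$.

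Let $Iv(x,t)=\int_t^\infty v(x,t')\,dt'$ and $\mathcal I^\beta=\partial_x^\beta I^{|\beta|}$. Then $\mathcal I^\beta h$ is the Poisson integral of $\mathsf R^\beta g$, and $|\mathcal I^\beta u_Q|\lesssim[E]_Q\,\omega_Q^{M-m}$. Next,
\[
V_{\beta+e_j}=I\partial_jV_\beta-I(t^{-1}E_{\beta,j}).
\]
By induction, $V_\beta-\mathcal I^\beta V_0$ is a finite sum of terms $\pm\mathcal I^{\beta'}I(t^{-1}E_{\beta'',j})$ with $|\beta'|<m$. If we insert $\varphi_Q$ in such a term, we get a function which is $O([E]_Q)$ and is supported in $\{|X-X_Q|\lesssim\ell\}$. Therefore
\[
|V_\beta-\mathcal I^\beta h|\lesssim\sum_Q[E]_Q\,\omega_Q^{M-m},\qquad\|(\omega_Q^{M-m})^\#\|_p^p\lesssim|Q|.
\]
Finally, by \eqref{eucl},
\[
\|(\mathcal I^\beta h)^\#\|_p\lesssim\|g\|_{H^p}\lesssim\sum_{|\beta'|\le m}\|\mathcal I^{\beta'}h(\cdot,0)\|_p.\qedhere
\]
\end{proof}

Let $B\subset\RR^N$ be a ball. We consider $F=(F_\beta)_{|\beta|\le m}$, with vector-valued $F_\beta\in C^\infty(B\times[0,1])$, solving
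\begin{equation}\label{CR}
\Delta F_0=A_0F_0+\sum_{j=1}^NA_j\partial_jF_0,\qquad\partial_tF_{\beta+e_j}+\partial_jF_\beta=A_{\beta,j}F\quad(|\beta|<m).
\end{equation}
The coefficients are matrices depending on $x$ only, with all derivatives bounded. Put
\[
[F]_{\nu,J}=\max_{|\gamma|\le J}\sup_{B\times(0,1)}t^{\nu+|\gamma|}|\partial^\gamma F|.
\]
For a ball $B'\Subset B$ we abbreviate $F^\#_{B'\times(0,1/2)}$ to $F^\#_{B'}$.

\begin{lemma}\label{L52}
For every $\nu\ge0$ there is $J$ such that solutions of \eqref{CR} satisfy
\[
\|F^\#_{B'}\|_p\le C\big(\|F(\cdot,0)\|_{L^p(B)}+[F]_{\nu,J}\big).
\]
The constant depends on the coefficients only through a bound for their $C^J$ norms.
\end{lemma}

\begin{proof}
Normalize $[F]_{\nu,J}=1$. Take $\chi\in C_c^\infty(B\times[0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B'\times[0,\frac12]$. For a large integer $l$, put $V=\chi^{l+2}F$ and $Y=\chi^lF$. By \eqref{CR}, the entries of $E$ are combinations of $tY$ and $t^2\nabla Y$ with smooth coefficients. Also
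\[
|Y|=|V|^{l/(l+2)}|F|^{2/(l+2)},\qquad|\partial^\gamma Y|\lesssim t^{-\nu-|\gamma|}\quad(|\gamma|\le J).
\]
Interpolating derivatives on $W_Q$, we obtain
\[
[E]_Q\lesssim\ell\max_{|\gamma|\le m+1}\sup_{W_Q}\ell^{|\gamma|}|\partial^\gamma Y|\lesssim\ell^{1-\nu\epsilon}\sup_{W_Q}|V|^{1-\epsilon},
\]
where $1-\epsilon=\frac l{l+2}(1-\frac{m+1}J)$. Choose $l$ and $J$ so that $\nu\epsilon\le\frac12$.

Only cubes in a bounded set contribute. For those of a fixed side, H\"older's inequality gives
\[
\sum|Q|\sup_{W_Q}|V|^{p(1-\epsilon)}\lesssim\|V^\#\|_p^{p(1-\epsilon)}.
\]
Summing over the sides and using Lemma \ref{L51}, we get
\[
\|V^\#\|_p^p\lesssim\|F(\cdot,0)\|_{L^p(B)}^p+\|V^\#\|_p^{p(1-\epsilon)}.
\]
The left side is finite, so the lemma follows.
\end{proof}

\begin{lemma}\label{L53}
Let $F^n$ solve systems \eqref{CR} whose coefficients converge uniformly with all derivatives. Assume that $\sup_n[F^n]_{\nu,J}<\infty$ for a fixed $\nu$ and all $J$, that $F^n\to F$ pointwise on $B\times(0,1)$, and that $\|F^n(\cdot,0)\|_{L^p(B)}\to0$. Then $F$ extends smoothly to $B\times[0,1)$, $F(\cdot,0)=0$, and $\|(F^n-F)^\#_{B'}\|_p\to0$ for all $B'\Subset B$.
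\end{lemma}

\begin{proof}
By equicontinuity, $[F^n-F]_{\nu+1,J}\to0$ for all $J$. Take the $J$ that Lemma \ref{L52} assigns to $\nu+1$. Let $\eta$ be $1/n$ plus the $C^J$ distance between the coefficients of the $n$th and $n'$th systems. The pair $(F^n-F^{n'},\eta F^{n'})$ solves a system \eqref{CR} whose coefficients are bounded in $C^J$ uniformly in $n,n'$. By Lemma \ref{L52}, $\|(F^n-F^{n'})^\#_{B'}\|_p\to0$. Fatou's lemma gives the last assertion.

Let $\delta F=(F(x+ye_j,t)-F(x,t))/y$. Since $\delta(AF)=A(\cdot+ye_j)\delta F+(\delta A)F$, the pair $(F^n,\delta F^n)$ solves a system \eqref{CR} on a slightly smaller ball. Its coefficients are bounded uniformly in small $y$. Iterating, we get such a system for the vector of all quotients $\delta^{\gamma'}F^n$ with $|\gamma'|\le|\gamma|$. The norms $[\,\cdot\,]_{\nu+|\gamma|,J}$ of this vector are bounded uniformly in $n$ and $y$. For fixed $y$, its boundary values tend to $0$ in $L^p$. Apply Lemma \ref{L52}, let $n\to\infty$, and then let $y\to0$. We get $(\partial_x^\gamma F)^\#_{B'}\in L^p$. Hence, locally, $\partial_x^\gamma F=O(t^{-N/p})$ for \emph{every} $\gamma$.

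The limit system expresses $\partial_t^2F_0$, and $\partial_tF_\beta$ for $\beta\ne0$, through $x$-derivatives of $F$. So if all $\partial_x^\gamma F$ are $O(t^{-a})$, integration in $t$ shows that they are all $O(t^{-\max(a-1/2,0)})$. Thus they are bounded, and by the system so are all derivatives of $F$. Finally,
\[
|F^n(x,0)-F(x,0)|\le(F^n-F)^\#_{B'}(x)\qquad(x\in B'),
\]
whence $F(\cdot,0)=0$.
\end{proof}

\section{Harmonic gradients: proof of Theorem \ref{T3}}\label{S6}

\subsection{Below the Stein--Weiss exponent}
Let $N\ge2$ and $q=(N-1)/N$. For $v\in\RR^{N+1}$ and a symmetric traceless matrix $S$, put
\[
\mathcal E(v,S)=\tfrac N{N+1}|v|^2|S|^2-|Sv|^2,
\]
where $|S|$ is the Hilbert--Schmidt norm. If $\lambda$ is an eigenvalue of $S$, the others sum to $-\lambda$. Hence $|S|^2\ge\frac{N+1}N\lambda^2$, with equality only if they all equal $-\lambda/N$. So $\mathcal E\ge0$, and for a unit vector $v$
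\begin{equation}\label{equality}
\mathcal E(v,S)=0\iff S=\mu\big((N+1)v\otimes v-\mathrm{Id}\big)\text{ for some }\mu\in\RR.
\end{equation}
Let $H\not\equiv0$ be the gradient of a real harmonic function on $\RR^{N+1}_+$. As in \cite{SW}, the function $\Phi=|H|^q$ is subharmonic, and
\[
\Delta\Phi=q(2-q)|H|^{q-4}\mathcal E(H,\nabla H)\qquad\text{where }H\ne0.
\]
We shall show that $\Delta\Phi$ cannot be small at many consecutive scales unless $H$ is nearly constant there. Put
\begin{gather*}
o_Q=\ell\sup_{W_Q}|\nabla H|,\qquad n_Q=o_Q+\sup_{W_Q}|H|,\\
a_Q=|Q|\,n_Q^{q-2}o_Q^2,\qquad d_Q=\ell\,n_Q^{q-4}\int_{W_Q^\circ}\mathcal E(H,\nabla H)\,dX.
\end{gather*}
Note that $d_Q\lesssim\int_{W_Q^\circ}t\,\Delta\Phi$. Call $Q$ and $Q'$ adjacent if $W_Q\cap W_{Q'}\ne\emptyset$. This defines a connected graph of bounded degree, with distance $\varrho$. Fix $K$ with $\sup_Q\sum_{Q'}e^{-(K-1)\varrho(Q,Q')}<\infty$, and let
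\[
\tilde a_Q=\sum_{Q'}e^{-K\varrho(Q,Q')}a_{Q'}.
\]

\begin{lemma}\label{L61}
For every $\eta>0$ there are integers $j,\Lambda\ge1$ such that, for all $H$ and $Q$,
\begin{equation}\label{rigid}
\sum_{Q'\subset Q,\ \ell_{Q'}=2^{-j}\ell_Q}a_{Q'}\le\eta\,\tilde a_Q+\Lambda\sum_{\varrho(Q,Q')\le\Lambda}d_{Q'}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ so that $C_02^{-j}<\eta$, with a dimensional constant $C_0$ specified below. Suppose that \eqref{rigid} fails for $\Lambda=1,2,\dots$. By scaling we may assume that $Q=[0,1)^N$ and $\tilde a_Q=1$. After passing to a subsequence, each generation of the rescaled dyadic grid is eventually constant. Then each $a_{Q'}$ is bounded along the sequence, and each $d_{Q'}$ tends to $0$. We may assume that each $n_{Q'}$ converges in $[0,\infty]$.

If $n_{Q'}\to\infty$, then
\[
o_{Q'}/n_{Q'}=(a_{Q'}/|Q'|)^{1/2}n_{Q'}^{-q/2}\to0.
\]
So $|H|/n_{Q'}\to1$ on $W_{Q'}$, and this property passes to adjacent cubes. There are thus two cases.

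\textbf{Case 1.} \emph{All $n_{Q'}$ are bounded.} A subsequence converges locally smoothly to a harmonic gradient $H$ with $\mathcal E(H,\nabla H)\equiv0$. The numbers $a_{Q'}$ converge to those of $H$, and to $0$ if $H\equiv0$.

On a ball where $H\ne0$, put $Y=|H|^{-1-1/N}H$. By \eqref{equality}, $\nabla Y=-\mu|H|^{-1-1/N}\mathrm{Id}$. A vector field in dimension at least two with scalar differential has the form $cX+Y_0$. Since $H=|Y|^{-N-1}Y$, analyticity shows that either $H$ is constant, or
\[
H=c\,|X-X_0|^{-N-1}(X-X_0),\qquad X_0=(x_0,t_0),\ t_0\le0.
\]
In the first case the left side of \eqref{rigid} tends to $0$. In the second case,
\[
a_{Q'}\asymp|c|^q\ell_{Q'}^2\int_{Q'}(\ell_{Q'}+|t_0|+|x-x_0|)^{-N-1}dx.
\]
So the limit of the left side of \eqref{rigid} is at most
\[
C|c|^q2^{-j}(1+|X_0|)^{-N-1}\le C_02^{-j}a_Q.
\]

\textbf{Case 2.} \emph{$n_Q\to\infty$ and $n_{Q'}/n_Q\to1$ for all $Q'$.} Along a subsequence, $H/n_Q$ tends to a constant unit vector $v$. The fields $n_Q^{q/2-1}(H-H(X_Q))$ have locally bounded derivatives, because each $a_{Q'}$ is bounded. A subsequence tends to a harmonic gradient $\tilde H$ with $\mathcal E(v,\nabla\tilde H)\equiv0$. By \eqref{equality}, $\nabla\tilde H$ is a scalar function times a fixed invertible matrix. So, as before, it is constant. Hence $a_{Q'}\to c\,\ell_{Q'}^{N+2}$, and the left side of \eqref{rigid} tends to $2^{-2j}\lim a_Q$.

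Take $C_0\ge1$. Since $a_Q\le1$, in both cases the limit is less than $\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of the first inclusion in Theorem \ref{T3}]
It suffices to prove \eqref{eucl} for $p\le q$ close to $q$, and for real $g\ne0$ with $\hat g\in C_c^\infty(\RR^N\setminus\{0\})$. Let $H$ be the harmonic gradient with boundary values $(\mathsf R^{e_1}g,\dots,\mathsf R^{e_N}g,-g)$. It decreases rapidly with all derivatives. The constants below are uniform for $p\in[q/2,q]$.

We use a small negative power of a maximal function as a weight, a device familiar from \cite{Le}. Put $\mathsf n(x)=\sup_{Q\ni x}n_Q$, $\vartheta=q/4$ and $\epsilon=(q-p)/\vartheta$. Let $Z$ be the Poisson integral of $\mathsf n^\vartheta$, and set
\[
v=Z^{-\epsilon},\qquad v_Q=v(X_Q),\qquad\Sigma=\sum_Qa_Qv_Q.
\]
By Harnack's inequality, $Z\asymp Z(X_Q)\gtrsim n_Q^\vartheta$ on $W_Q$, and $v_Q\le C^{\epsilon\varrho(Q,Q')}v_{Q'}$. For small $\epsilon$ the sum $\Sigma$ is finite, because $a_Q\le|Q|o_Q^q$ and $Z(X)\gtrsim_g t(1+|X|)^{-N-1}$.

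Multiply \eqref{rigid} by $v_Q$ and sum over $Q$. Taking first $\eta$ and then $\epsilon$ small, we can absorb the term with $\eta$. We obtain
\begin{equation}\label{s1}
\Sigma\lesssim\sum_Qd_Qv_Q\lesssim\int tv\,\Delta\Phi.
\end{equation}

Since $\Delta v\ge0$, we have, in the sense of measures,
\[
v\Delta\Phi\le\Delta(\Phi v)+2\epsilon v|\nabla\Phi||\nabla Z|/Z.
\]
By Green's formula and $\Phi v\lesssim|H|^p$,
\[
\int_{t>\tau}(t-\tau)\Delta(\Phi v)=\int(\Phi v)(x,\tau)\,dx\lesssim\|H(\cdot,\tau)\|_p^p.
\]
On $W_Q^\circ$ we estimate
\[
2|\nabla\Phi||\nabla Z|/Z\le n_Q^{-q}|\nabla\Phi|^2+n_Q^q|\nabla Z|^2/Z^2.
\]
The oscillation of $\Phi$ on $W_Q$ is $O(n_Q^{q-1}o_Q)$. This follows from the mean value theorem if $o_Q/n_Q$ is small, and is trivial otherwise. Caccioppoli's inequality for the subharmonic function $\Phi-\inf_{W_Q}\Phi$ therefore gives
\[
\int_{W_Q^\circ}t\,n_Q^{-q}|\nabla\Phi|^2\lesssim a_Q.
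\]
Next, $n_Q^qv\lesssim Z^{p/\vartheta}$ on $W_Q^\circ$, and $p/\vartheta\ge2$. Green's formula for $Z^{p/\vartheta}$ gives
\[
\int tZ^{p/\vartheta-2}|\nabla Z|^2\lesssim\|\mathsf n\|_p^p.
\]
Letting $\tau\to0$, we deduce from \eqref{s1} that
\begin{equation}\label{s2}
\Sigma\lesssim\|H(\cdot,0)\|_p^p+\epsilon\big(\Sigma+\|\mathsf n\|_p^p\big).
\end{equation}

Finally, $S(x)=(\sum_{Q\ni x}o_Q^2)^{1/2}$ dominates a Lusin area integral of $H$. Therefore $\|\mathsf n\|_p\lesssim\|H^\#\|_p\lesssim\|S\|_p$ by \cite{FS,BG}; the good-$\lambda$ inequalities of \cite{BG} make the constants locally uniform in $p$. Let $\mathsf m$ be the Euclidean Hardy--Littlewood maximal function of $\mathsf n^\vartheta$, raised to the power $1/\vartheta$. For $x\in Q$ we have $n_Q\lesssim\mathsf m(x)$ and $Z(X_Q)\lesssim\mathsf m(x)^\vartheta$. So $\Sigma\gtrsim\int\mathsf m^{p-2}S^2$. By H\"older's inequality,
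\[
\|\mathsf n\|_p^p\lesssim\|S\|_p^p\lesssim\Sigma^{p/2}\|\mathsf m\|_p^{p(1-p/2)}\lesssim\Sigma^{p/2}\|\mathsf n\|_p^{p(1-p/2)}.
\]
Thus $\|\mathsf n\|_p^p\lesssim\Sigma$. For small $\epsilon$, \eqref{s2} now yields $\|g\|_{H^p}\lesssim\|\mathsf n\|_p\lesssim\|H(\cdot,0)\|_p$.
\end{proof}

\subsection{Failure for small $p$}
\begin{proof}[Proof of the second inclusion in Theorem \ref{T3}]
We follow the scheme of \cite{W} with the building block of \cite{AK}. Let $p<(N-1)/(N+1)$, $b=N/(N+1)$ and $|D|=(-\Delta_x)^{1/2}$. Norms are taken on $\mathbb T^N=\RR^N/\mathbb Z^N$.

Let $\Theta(x)=\sum_{n\in\mathbb Z^N}|x-n|^{-N-1}$. The substitution $x=\lambda^{1/(N+1)}y$ and dominated convergence give
\[
\|1-\lambda\Theta\|_p^p=1+\lambda^b(I_p+o(1))\qquad(\lambda\to0^+),
\]
where, by the beta integral,
\begin{align*}
I_p&=\int_{\RR^N}\big(|1-|y|^{-N-1}|^p-1\big)\,dy\\
&=b\,|B(0,1)|\,\frac{\Gamma(p+1)\Gamma(b-p)}{\Gamma(b+1)}\Big(1-\frac{\sin\pi(b-p)}{\sin\pi b}\Big).
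\end{align*}
This is negative because $1-b<b-p<b$. Fix $\lambda,c>0$ with $\|1-\lambda\Theta\|_p^p<1-2c$.

Let $\phi_\epsilon$ be a standard mollifier. Then $\big||D|\phi_\epsilon\big|+|\nabla\phi_\epsilon|\lesssim|x|^{-N-1}$. Away from $0$ we have $|D|\phi_\epsilon\to-c_N|x|^{-N-1}$ and $\nabla\phi_\epsilon\to0$. Since $(N+1)p<N$, for every $\eta>0$ the periodization $\Psi$ of $\lambda\phi_\epsilon/c_N$, with $\epsilon$ small, satisfies
\[
\|1+|D|\Psi\|_p^p<1-2c,\qquad\|\nabla\Psi\|_p^p<\eta.
\]

Given $u\in C^\infty(\mathbb T^N)$, put $g=1+|D|u$ and $u'=u+j^{-1}g\,\Psi(j\,\cdot)$. Expanding in Fourier series, we see that
\[
1+|D|u'=g\,\big(1+(|D|\Psi)(j\,\cdot)\big)+O(1/j),\qquad\nabla u'=\nabla u+g\,(\nabla\Psi)(j\,\cdot)+O(1/j).
\]
For large $j$ this gives
\[
\|1+|D|u'\|_p^p\le(1-c)\|g\|_p^p,\qquad\|\nabla u'\|_p^p\le\|\nabla u\|_p^p+\eta\|g\|_p^p,
\]
and $\|u'-u\|_\infty$ is as small as we wish. Iterate from $u=0$, and then let $\eta\to0$. We obtain $u_n$ with $\|u_n\|_\infty+\|1+|D|u_n\|_p+\|\nabla u_n\|_p\to0$.

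The functions $F_0^n=1+|D|e^{-t|D|}u_n$ and $F^n_{e_j}=\partial_je^{-t|D|}u_n$ satisfy the hypotheses of Lemma \ref{L53} with $\nu=1$. But $F_0^n\to1$. Hence $p\notin\mathcal P(N,1)$.
\end{proof}

\section{Hardy spaces for the Dunkl harmonic oscillator: proofs of the atomic and Riesz transform characterizations}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{upper}, it suffices to decompose $f\in\Hp$.

\textbf{Step 1.} \emph{$\|f\|_{\rm at}\lesssim\|\mathcal Mf\|_p$ for $f\in\Sch$.} We localize Latter's construction \cite{La}, \cite[Chapter III]{St}. Take balls $B_\nu=B(x_\nu,\rho(x_\nu))$ of bounded overlap, and a partition of unity $\psi_\nu\in C_c^\infty(\frac12B_\nu)$ with $|\partial^\gamma\psi_\nu|\lesssim\rho(x_\nu)^{-|\gamma|}$. Fix $\nu$ with $u=f\psi_\nu\ne0$, and put
\[
\mu^p=\frac1{w(B_\nu)}\int_{B_\nu}(\mathcal Mf)^p\,dw,\qquad\Omega_i=\{\mathcal Mf>2^i\}\cap B_\nu.
\]
We consider $i\ge i_0$, where $i_0$ is the least integer with $2^{i_0}\ge C_1\mu$.

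Take a Whitney covering of $\Omega_i$ by balls $Q_{ij}$, each of radius one tenth of the distance from its center to $\Omega_i^c$. Take the usual smooth partition of unity $\eta_{ij}\ge0$, with $\eta_{ij}\gtrsim1$ on $\frac12Q_{ij}$. Since $w(\Omega_i)\le C_1^{-p}w(B_\nu)$, by \eqref{vol} all radii are at most a small multiple of $\rho(x_\nu)$ if $C_1$ is large. In particular, if $Q_{ij}$ meets $\frac12B_\nu$, then $11Q_{ij}$ contains a point at which $\mathcal Mf\le2^i$.

Let $\pi_{ij}$ be the orthogonal projection in $L^2(\eta_{ij}dw)$ onto polynomials of degree at most $s$. The ball $\frac12Q_{ij}$ contains a ball of comparable size on which $w\asymp w(Q_{ij})/|Q_{ij}|$. So polynomials that are orthonormal for the normalized measure $\eta_{ij}dw$ are bounded on $Q_{ij}$, together with their scaled derivatives. By the definition of $\mathcal M$, the polynomials
\[
P_{ij}=\pi_{ij}u,\qquad P_{ijl}=\pi_{i+1,l}\big((u-P_{i+1,l})\eta_{ij}\big)
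\]
are $O(2^i)$ on $Q_{ij}$ and on $Q_{i+1,l}$ respectively. The latter vanishes unless the two balls meet, and then $Q_{i+1,l}\subset CQ_{ij}$.

Put $g_i=u-\sum_j(u-P_{ij})\eta_{ij}$. Since $|f|\lesssim\mathcal Mf$, we have $|g_i|\lesssim2^i$. Also $g_i=u$ for large $i$. As $\sum_jP_{ijl}=0$, we have $g_{i+1}-g_i=\sum_jA_{ij}$, where
\begin{align*}
A_{ij}&=(u-P_{ij})\eta_{ij}-\sum_l\big((u-P_{i+1,l})\eta_{ij}-P_{ijl}\big)\eta_{i+1,l}\\
&=(u\mathbf 1_{\Omega_{i+1}^c}-P_{ij})\eta_{ij}+\sum_l(P_{i+1,l}\eta_{ij}+P_{ijl})\eta_{i+1,l}.
\end{align*}
The first line shows that $A_{ij}$ has vanishing moments and is supported in $CQ_{ij}$. The second shows that $|A_{ij}|\lesssim2^i$. Thus $u=g_{i_0}+\sum A_{ij}$ is an atomic decomposition, in which $g_{i_0}$ is associated with $B_\nu$. The sum of the $p$th powers of its coefficients is controlled by
\[
\mu^pw(B_\nu)+\sum_{i\ge i_0}2^{ip}w(\Omega_i)\lesssim\int_{B_\nu}(\mathcal Mf)^p\,dw.
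\]
Now sum over $\nu$.

\textbf{Step 2.} \emph{General $f\in\Hp$.} We argue by weak compactness, as in \cite{CW}. Enlarge each $CQ_{ij}$ by a bounded factor to a ball of radius $2^{1-l}$ centered on a fixed $2^{-l}$-net. Then merge the atoms associated with the same ball. In this way all decompositions in Step 1 use one fixed sequence of balls $B(y_l,r_l)$, with $r_l\rho(y_l)\to0$.

By Lemma \ref{Lgrand},
\[
K_{1/n}f=\sum_l\lambda_l^na_l^n,\qquad\sum_l|\lambda^n_l|^p\lesssim\|K_{1/n}f\|_{\Hp}^p\le\|f\|_{\Hp}^p.
\]
Along a subsequence, for every $l$, we have $\lambda_l^n\to\lambda_l$ and $a_l^n\to a_l$ weak$^*$ in $L^\infty$. Each $a_l$ is an atom. For $\phi\in\Sch$, Taylor's formula and \eqref{vol} give
\[
|\langle a_l^n,\phi\rangle|\le C_\phi\,r_l^{s+1-\NN(1/p-1)}\rho(y_l),
\]
which tends to $0$ as $l\to\infty$, uniformly in $n$. Hence $f=\sum\lambda_la_l$ in $\Sch'$, and $\sum|\lambda_l|^p\lesssim\|f\|_{\Hp}^p$. \qed

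\medskip
Note that $\Sch\subset\Hp$, since for $f\in\Sch$ the series $\sum f\psi_\nu$ is already an atomic decomposition. Lemma \ref{Lgrand} and \eqref{upper} now give
\begin{equation}\label{chain}
\|f\|_{\Hp}\asymp\|\mathcal Mf\|_p\lesssim\|(P_tf)^\#_\Omega\|_p\qquad(f\in\Sch).
\end{equation}
For $f\in L^2(dw)$ we have $F_\beta(\cdot,t)\to\Rz^\beta f$ in $L^2(dw)$. So for all $p$ and $\beta$
\begin{equation}\label{easy}
\|\Rz^\beta f\|_p\lesssim\|f\|_{\Hp}\qquad(f\in L^2(dw)).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
We assume (A) in Steps 1--3.

\textbf{Step 1.} \emph{Reduction to a local inequality.} Let $f\in\Sch$, $f\ne0$. Put
\[
\bF_\beta=(F_\beta[f\circ\sigma])_{\sigma\in G},\qquad\bF=(\bF_\beta)_{|\beta|\le m},
\]
and define $\bU$ likewise. The operator $L$ commutes with $G$, and $T_\xi(\phi\circ\sigma)=(T_{\sigma\xi}\phi)\circ\sigma$. So a reflection of $x$ acts on $\bU$, and on $(\bF_\beta)_{|\beta|=b}$ for each $b$, as a constant matrix.

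Consider the chamber $\mathcal C=\{x:\langle\alpha,x\rangle>0\text{ for }\alpha\in R^+\}$. There \eqref{sys1} and \eqref{sys2} become systems of differential equations, in which
\begin{equation}\label{matrix}
T_j=\partial_j+\sum_{\alpha\in R^+}\frac{\Pi_{j,\alpha}}{\langle\alpha,x\rangle},\qquad\Delta_k=\Delta_x+\sum_{\alpha\in R^+}\Big(\frac{2k(\alpha)\partial_\alpha}{\langle\alpha,x\rangle}+\frac{\Pi_\alpha}{\langle\alpha,x\rangle^2}\Big)
\end{equation}
with constant matrices $\Pi$. In particular, \eqref{sys1} has the form \eqref{CR}.

The function $\delta(x)=\min(\rho(x),\dist(x,\partial\mathcal C))$ is $1$-Lipschitz. Cover $\mathcal C$ by balls $B_i=B(z_i,r_i)$ with $r_i=\delta(z_i)/10$, such that the balls $\frac15B_i$ are disjoint. They have bounded overlap, and $w\asymp w(B_i)r_i^{-N}$ on $B_i$. Fix a unit vector $e\in\mathcal C$.

Let $x\in B_i$ and $|y-x|<t<\rho(y)$. If $t<r_i/2$, then $y\in2B_i$. Otherwise $\delta(x+te)\asymp t$. Then $x+te$ lies in a ball $B_{i'}$ with $r_{i'}\asymp t$, and $x,y\in CB_{i'}$. Since $|\bF_0|$ is $G$-invariant, we may replace $y$ by its representative in $\overline{\mathcal C}$, which is no farther from $z_{i'}$. Thus \eqref{chain} gives
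\begin{equation}\label{sum1}
\|f\|_{\Hp}^p\lesssim\sum_iw(B_i)\,\mathsf n_i,
\end{equation}
where
\[
\mathsf n_i=r_i^{-N}\big\|(\bF_0)^\#_{2B_i\times(0,r_i/2)}\big\|_{L^p(dx)}^p+\sup_{S_i}|\bF_0|^p,\qquad S_i=(CB_i\cap\overline{\mathcal C})\times[r_i/C,Cr_i].
\]
For $\Lambda\ge3$ put
\begin{gather*}
E_i=\{x\in\mathcal C\cap\Lambda B_i:\dist(x,\partial\mathcal C)>r_i/\Lambda\},\\
\mathsf b_i(\Lambda)=r_i^{-N}\int_{E_i}|\bF(x,0)|^p\,dx,\qquad\mathsf a_i=\inf_{B_i}\mathsf M_\theta\Big(\sum_\sigma\mathcal N(f\circ\sigma)\Big).
\end{gather*}
On $E_i$ we have $\delta\asymp r_i$ and $w\asymp w(B_i)r_i^{-N}$, with constants depending on $\Lambda$. Hence the sets $E_i$ have bounded overlap. Using also \eqref{upper} and Theorem \ref{T1}, we get
\begin{equation}\label{sum2}
\sum_iw(B_i)\mathsf b_i(\Lambda)\le C_\Lambda\sum_{|\beta|\le m}\|\Rz^\beta f\|_p^p,\qquad\sum_iw(B_i)\mathsf a_i^p\le C\|f\|_{\Hp}^p.
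\end{equation}
We claim that for every $\epsilon>0$ there is $\Lambda$, independent of $f$ and $i$, such that
\begin{equation}\label{claim}
\mathsf n_i\le\Lambda\,\mathsf b_i(\Lambda)+\epsilon\,\mathsf a_i^p.
\end{equation}
Since $\|f\|_{\Hp}<\infty$, \eqref{sum1}, \eqref{sum2} and \eqref{claim} imply
\begin{equation}\label{main}
\|f\|_{\Hp}\lesssim\sum_{|\beta|\le m}\|\Rz^\beta f\|_p\qquad(f\in\Sch).
\end{equation}

\textbf{Step 2.} \emph{Proof of \eqref{claim}.} Suppose that it fails for some $\epsilon$ and all $\Lambda=3,4,\dots$, with functions $f$ and balls $B(z,r)$ depending on $\Lambda$. Normalize $\mathsf a_i=1$. Substitute $x=z+r\xi$ and $t=r\tau$, and divide $\bU$ by $\rho(z)$. By \eqref{peetre} and \eqref{Ndef}, on all of $\RR^{N+1}_+$,
\begin{equation}\label{growth}
\tau^{|\gamma|}|\partial^\gamma\bF|+\frac{|\bU|}{1+|\xi|}\le C_\gamma\Big(1+\frac{1+|\xi|}\tau\Big)^\kappa.
\end{equation}
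In \eqref{matrix}, $\langle\alpha,x\rangle$ is replaced by $c_\alpha+\langle\alpha,\xi\rangle$, where $c_\alpha=\langle\alpha,z\rangle/r\ge10\sqrt2$. Put
\[
\lambda=r/\rho(z)\le1,\qquad V(\xi)=|\rho(z)z+\lambda\rho(z)^2\xi|^2.
\]
The equations become
\begin{gather}
(\partial_\tau^2+\Delta_k)\bF_0=\lambda^2V\bF_0,\qquad\partial_\tau\bF_{\beta+e_j}=-T_j\bF_\beta,\label{r1}\\
(\partial_\tau^2+\Delta_k)\bU=\lambda^2V\bU,\qquad\partial_\tau\bU=-\lambda\bF_0,\qquad T_j\bU=\lambda\bF_{e_j},\label{r2}\\
\partial_\tau\bF_0=\sum_jT_j\bF_{e_j}-\lambda V\bU.\label{r3}
\end{gather}
Lemma \ref{L52} on $B(0,3)$ and \eqref{growth} give $\mathsf n_i\le C(\mathsf b_i(\Lambda)+1)$. Since $\mathsf n_i>\Lambda\mathsf b_i(\Lambda)$, it follows that $\mathsf b_i(\Lambda)\to0$.

Pass to a subsequence along which $\lambda$, $\rho(z)$ and $\rho(z)z$ converge, and each $c_\alpha$ converges in $(0,\infty]$. Let
\[
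\mathcal D=\{\xi:c_\alpha+\langle\alpha,\xi\rangle>0\text{ for }\alpha\in R^+\}
\]
be the limit chamber. By \eqref{growth} and \eqref{r2} we may assume that $\bF$ converges locally smoothly on $\RR^{N+1}_+$, and $\bU$ on $\mathcal D\times(0,\infty)$. We denote the limits by the same letters. They satisfy \eqref{growth}--\eqref{r3}, with the terms for which $c_\alpha=\infty$ omitted. By Lemma \ref{L53}, $\bF$ is smooth on $\mathcal D\times[0,\infty)$ and vanishes for $\tau=0$.

We show that $\lambda\bU=0$ for $\tau=0$. We may assume that $\lambda>0$. Then $V\ge c>0$ for large $|\xi|$, because $|\rho(z)z|+\rho(z)=1$. By \eqref{r2}, $\bU$ is smooth up to the boundary, and $\partial_\tau\bU=T_j\bU=0$ there. So its even extension in $\tau$ solves the first equation of \eqref{r2} on $\mathcal D\times\RR$.

For large $y$, consider the ball $\mathcal B\subset\RR^{N+1}$ with center $(ye,0)$ and radius $cy$, where $c$ is small. On it, $c_\alpha+\langle\alpha,\xi\rangle\gtrsim y$. Hence $v=|\bU|^2$ satisfies
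\[
\Delta v\ge2|\nabla\bU|^2+2\lambda^2Vv-Cy^{-1}|\bU||\nabla\bU|-Cy^{-2}v\ge c'v.
\]
A nonnegative subharmonic function obeys
\[
\sup_{\frac12\mathcal B}v^\eta\le C_\eta|\mathcal B|^{-1}\int_{\mathcal B}v^\eta\qquad\text{for every }\eta>0.
\]
With $2\kappa\eta<1$, \eqref{growth} therefore gives $v\le y^C$ on $\frac12\mathcal B$. Comparison with a sum of hyperbolic cosines of the coordinates then gives $v(ye,0)\le y^Ce^{-c''y}$.

On the other hand, $T_j\bU(\cdot,0)=0$ implies
\[
\Big|\frac d{dy}\bU(ye,0)\Big|\le\frac Cy|\bU(ye,0)|.
\]
By Gronwall's lemma, $\bU(ye,0)$ cannot decay faster than every power of $y$ unless it vanishes. So it vanishes. The same linear system, restricted to segments in the convex set $\mathcal D$, gives $\bU(\cdot,0)\equiv0$.

By \eqref{r3} we now have $\bF_0=\partial_\tau\bF_0=0$ on $\mathcal D\times\{0\}$. Extended by zero to $\tau<0$, the function $\bF_0$ solves the first system in \eqref{r1} on $\mathcal D\times\RR$. This system is elliptic with real analytic coefficients. So $\bF_0$ is analytic, and hence vanishes on $\overline{\mathcal D}\times(0,\infty)$. The first term of $\mathsf n_i$ now tends to $0$ by Lemma \ref{L53}, and the second by locally uniform convergence. This contradicts $\mathsf n_i>\epsilon$.

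\textbf{Step 3.} \emph{General $f$.} For $f\in\Sch'$ we have $K_tf\in\Sch$, and $\|K_tf\|_{\Hp}$ increases to $\|f\|_{\Hp}$ as $t\to0$. So the last assertion of the theorem follows from \eqref{main} and \eqref{easy}.

Let $g\in\Hp\cap L^2(dw)$. Then $(K_tg-g)^*\le2g^*$. Moreover $(K_tg-g)^*\lesssim\sum_\sigma\mathsf M(K_tg-g)\circ\sigma$, which tends to $0$ in $L^2(dw)$. Thus $K_tg\to g$ in $\Hp$, and by \eqref{easy} the inequality \eqref{main} extends to $g$.

Now let $f\in L^2(dw)$ be arbitrary. Put $\omega(x)=(1+\epsilon^2|x|^2)^{-\NN/p}$, with $0<\epsilon<1$, and $g=\omega f$. By Lemma \ref{Lheat}, $g^*\lesssim\omega\sum_\sigma\mathsf Mf\circ\sigma$. So $g\in\Hp$ by H\"older's inequality. The difference $F_\beta[g]-\omega F_\beta[f]$ is the integral of $g$ against the kernel
\[
\mathcal K(x,t;y)\big(1-\omega(x)/\omega(y)\big).
\]
Since $\omega$ is radial, the second factor is $O(\epsilon\,d(x,y)(1+d(x,y))^C)$. Its $y$-derivatives of positive order are $O(\epsilon(1+d(x,y))^C)$. So $\epsilon^{-1}$ times this kernel satisfies the hypotheses of Lemma \ref{Latom}, uniformly in $\epsilon$. Letting $t\to0$, we get
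\[
\|\Rz^\beta g-\omega\Rz^\beta f\|_p\lesssim\epsilon\|g\|_{\Hp}.
\]
For small $\epsilon$, \eqref{main} therefore yields $\|\omega f\|_{\Hp}\lesssim\sum_{|\beta|\le m}\|\Rz^\beta f\|_p$. Let $\epsilon\to0$ and use Fatou's lemma. Together with \eqref{easy}, this proves (B).

\textbf{Step 4.} \emph{{\rm(B)} implies {\rm(A)}.} Fix $z\in\mathcal C$, and define a unitary map $\Upsilon_\epsilon:L^2(d\xi)\to L^2(dw)$ by
\[
\Upsilon_\epsilon\phi(z+\epsilon\xi)=(\epsilon^Nw(z+\epsilon\xi))^{-1/2}\phi(\xi).
\]
Let $L_\epsilon=\epsilon^2\Upsilon_\epsilon^{-1}L\Upsilon_\epsilon$. For $\phi\in C_c^\infty$, each reflection term and each derivative falling on $w$ gains a factor $\epsilon$. So, in $L^2(d\xi)$,
\[
\epsilon^{|\beta|}\Upsilon_\epsilon^{-1}T^\beta\Upsilon_\epsilon\phi\to\partial^\beta\phi,\qquad L_\epsilon^n\phi\to(-\Delta)^n\phi.
\]
Convergence on a core implies that $\psi(L_\epsilon)\to\psi(-\Delta)$ strongly for bounded continuous $\psi$ \cite[Theorems VIII.20 and VIII.25]{RS}. With $b=|\beta|$ and $\psi(\mu)=\mu^{b/2}(1+\mu)^{-b}$, we get $L_\epsilon^{b/2}\phi\to(-\Delta)^{b/2}\phi$. The operators $\Upsilon_\epsilon^{-1}\Rz^\beta\Upsilon_\epsilon$ are uniformly bounded, and $(-\Delta)^{b/2}C_c^\infty$ is dense in $L^2$. Therefore they converge strongly to $\mathsf R^\beta$.

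Let $g\in C_c^\infty$ have vanishing Lebesgue moments up to order $s$. Such functions are dense in $H^p(\RR^N)$. Put
\[
f_\epsilon(x)=\frac{w(z)}{w(x)}\,g\Big(\frac{x-z}\epsilon\Big),\qquad v_\epsilon=\epsilon^Nw(z).
\]
For small $\epsilon$, $f_\epsilon$ is a Schwartz function equal to $C_gv_\epsilon^{1/p}$ times an atom. Moreover $v_\epsilon^{-1/2}\Upsilon_\epsilon^{-1}f_\epsilon\to g$ in $L^2$. By strong convergence and H\"older's inequality, for fixed $\Lambda$,
\[
v_\epsilon^{-1}\int_{\mathcal O(B(z,\Lambda\epsilon))}|\Rz^\beta f_\epsilon|^p\,dw\to\int_{|\xi|<\Lambda}|\mathsf R^\beta g|^p\,d\xi.
\]
The reflected balls contribute nothing, because they escape to infinity in the variable $\xi$. With \eqref{tail} we obtain
\[
\limsup_{\epsilon\to0}v_\epsilon^{-1}\|\Rz^\beta f_\epsilon\|_p^p\le\|\mathsf R^\beta g\|_{L^p(dx)}^p.
\]

Finally, fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$, and let $\varphi_t=t^{-N}\varphi(\cdot/t)$. Test $f_\epsilon$ against $w(z)^{-1}\varphi_{\epsilon t}(z+\epsilon\xi-\cdot)$. For $|\xi|,t\le\Lambda$ and small $\epsilon$ this gives
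\[
\mathcal Mf_\epsilon(z+\epsilon\xi)\ge c\,|\varphi_t*g(\xi)|,
\]
with $c$ independent of $\Lambda$. By \eqref{chain}, $\liminf v_\epsilon^{-1}\|f_\epsilon\|_{\Hp}^p\gtrsim\|g\|_{H^p}^p$. So (B), applied to $f_\epsilon$, gives \eqref{eucl}. \qed

\end{document}
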